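\documentclass[12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Semi-Markovian spaces as Markov compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a compact metrisable space is semi-Markovian if and only if it is the limit of a finitely describable Markov system of bounded degree with mesh property. The system can be chosen barycentric and of the same dimension as the space. This extends a theorem of Pawlik on Gromov boundaries.

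For a hyperbolic group $G$, we show that such systems describe, up to bi-Lipschitz equivalence, the visual metrics on $\partial G$ for all parameters below the critical one. We also give an algorithm which builds a Markov system of dimension at most $k$ from a presentation of $G$ and any $k\ge\dim\partial G$.

The input $k$ cannot be dispensed with: we prove that $\dim\partial G$ is not computable. It is undecidable whether $\partial G$ is the Menger curve, and whether $\check H^2(\partial G;\Z)$ vanishes, which gives a negative answer to a question of Epstein.
\end{abstract}

A \textit{Markov compactum}, in the sense of Gromov and Dranishnikov~\cite{Dra}, is the limit of an inverse system of polyhedra built from finitely many blocks. Pawlik~\cite[Theorem~0.1]{Paw} proved that the boundary $\partial G$ of every hyperbolic group is of this form. Her system is \textit{barycentric}, has the \textit{distinct types} and \textit{mesh} properties, and consists of complexes of dimension at most $\dim\partial G$. It also has \textit{bounded degree} (see Section~\ref{sec-markov-def} for all these notions). By a separate argument, she showed that $\partial G$ is \textit{semi-Markovian}, which Coornaert and Papadopoulos~\cite{CP} had established for torsion-free groups.

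We strengthen her theorem in three directions: the class of spaces, the range of metrics, and effectiveness. In each direction we also prove a converse. The first result says that no group is needed, and that the two kinds of finite description are equivalent.

\begin{thm}\label{thm-main}
For a non-empty compact metrisable space $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is semi-Markovian;
\item[(b)] $X$ is homeomorphic to the limit of a Markov system $(K_i,f_i)$ of bounded degree with distinct types and mesh properties;
\item[(c)] the system in (b) can moreover be chosen barycentric, with $\dim K_i\le\dim X$ for all $i$.
\end{itemize}
\end{thm}

Besides Gromov boundaries, this applies to basic sets of Axiom~A diffeomorphisms and to Julia sets of post-critically finite rational maps (Remark~\ref{rem-examples}). Without bounded degree, (b) does not imply (a) (Remark~\ref{rem-diamond}).

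The limit of an inverse system carries \textit{simplicial metrics} $d^M_b$, for $b>1$. In \cite[Theorem~0.2]{Paw}, they are compared with the visual metrics whose parameter is sufficiently close to~$1$. We find the exact range. Let $a_{\max}\in(1,\infty]$ be the supremum of the parameters of visual metrics on $\partial G$, for a fixed word metric on~$G$.

\begin{thm}\label{thm-metric}
Let $G$ be an infinite hyperbolic group and $a_1>1$. The following are equivalent:
\begin{itemize}
\item[(a)] $a_1<a_{\max}$;
\item[(b)] there are $\theta>0$ and a presentation of $\partial G$ as in Theorem~\ref{thm-main}(c) such that, for every $a\in(1,a_1]$, the metric $d^M_{a^\theta}$ is visual with parameter~$a$.
\end{itemize}
If $a_1<\min(2,a_{\max})$, one can take $\theta=1$.
\end{thm}

The exponent $\theta$ converts the index of the system into a radius in the group. Thus every visual metric with parameter below $a_{\max}$ is bi-Lipschitz equivalent to a simplicial one, and no system covers the closed range $(1,a_{\max}]$. We make no claim about a metric with parameter exactly $a_{\max}$ considered on its own.

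The construction in \cite{Paw} makes non-constructive choices. Ours can be carried out by a machine.

\begin{thm}\label{thm-alg}
There is an algorithm which takes a finite presentation of an infinite hyperbolic group $G$ and an integer $k\ge0$, and halts if and only if $\dim\partial G\le k$. In that case it returns a finite description of a barycentric Markov system of bounded degree for $\partial G$, with distinct types and mesh properties and with $\dim K_i\le k$. Some integer $k\ge\dim\partial G$ can be computed from the presentation.
\end{thm}

One would like to compute a system of the optimal dimension from the presentation alone. This is impossible, by the next theorem.

\begin{thm}\label{thm-undec}
There is a computable sequence of finite presentations of torsion-free hyperbolic groups $G_1,G_2,\ldots$ such that, for each $n$, either
\begin{itemize}
\item $\partial G_n$ is the Menger curve, or
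\item $\dim\partial G_n=2$ and $\check H^2(\partial G_n;\Z)\ne0$,
\end{itemize}
and no algorithm decides which of the two cases holds.
\end{thm}

In particular, the cohomological dimension of a hyperbolic group is not computable, and the homeomorphism problem for Gromov boundaries is unsolvable. Epstein asked whether the \v{C}ech cohomology of $\partial G$ can be computed \cite{Bes}; Barrett~\cite{Bar} answered a relative version positively for free groups. Theorem~\ref{thm-undec} gives a negative answer for every meaning of ``compute'' which allows one to recognise the zero group. It does not exclude computing a presentation of the cohomology as a $G$-module.

The closest earlier work, apart from \cite{Paw}, is due to Nekrashevych. He presented limit spaces of contracting self-similar groups as inverse limits of recursively built complexes~\cite{Nek1}, and later obtained models of optimal dimension~\cite[Theorem~3.1]{Nek2}. Spaces defined by automata are studied by Bandt~\cite{Ban}. As in \cite{Paw}, we follow the classical method of nerves, and we modify covers by making one choice for each of finitely many local models. The proof of Theorem~\ref{thm-undec} combines the Rips construction~\cite{Rips} with the reflection group trick of Davis~\cite{Dav}, whose use for controlling dimension goes back to Bestvina and Mess~\cite{BM}.

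\subsubsection*{Organisation of the paper}

Section~\ref{sec-intro} collects definitions. In Section~\ref{sec-codings} we introduce \textit{automatic codings}, and show that they exist for Gromov boundaries and under each of the conditions (a), (b) of Theorem~\ref{thm-main}. From a coding, we build covers of optimal dimension in Section~\ref{sec-dim} and a Markov system in Section~\ref{sec-limit}. This proves Theorems~\ref{thm-main} and~\ref{thm-alg}. Theorem~\ref{thm-metric} is proved in Section~\ref{sec-metric}. Section~\ref{sec-undec} contains the proof of Theorem~\ref{thm-undec} and can be read independently.

\section{Introduction}\label{sec-intro}

\subsection{Hyperbolic groups and their boundaries}\label{sec-hyp}

Let $G$ be an infinite hyperbolic group with a finite symmetric generating set, and let $(x|y)$ be the Gromov product based at the identity. A metric $d$ on $\partial G$ is \textit{visual with parameter} $a>1$ if $d(x,y)\asymp a^{-(x|y)}$. Here $\asymp$ means equality up to a bounded factor.

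We use the following standard consequence of thin triangles (see \cite{GH}). There is a constant $H$, computable from the hyperbolicity constant, such that two geodesic rays from the identity have the same limit if and only if they are $H$-close at all times. If their limits $x,y$ are different, the first time at which they fail to be $H$-close is $(x|y)+O(1)$.

\subsection{Markov compacta and semi-Markovian spaces}\label{sec-markov-def}

Let $(K_i,f_i)_{i\ge0}$ be an inverse system of finite simplicial complexes of bounded dimension, in which $f_i:K_{i+1}\to K_i$ maps each simplex affinely into a simplex. Write $f^j_i:K_j\to K_i$ for the compositions. The \textit{system over} a simplex $\sigma$ of $K_i$ is the inverse system of the subcomplexes $(f^j_i)^{-1}(\sigma)$, $j\ge i$. The \textit{carrier} of a set is the smallest simplex containing it.

\begin{df}[cf.~\cite{Dra,Paw}]\label{def-markov}
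The system is \textit{Markov} if its simplices are divided into finitely many \textit{types} so that the systems over any two simplices of the same type are isomorphic, by simplicial isomorphisms which preserve types and commute with the bonding maps. Such a system
\begin{itemize}
\item is \textit{barycentric} if $f_i$ sends vertices to barycentres of simplices;
\item has \textit{distinct types property} if, for every simplex $\sigma$ of $K_i$, no two simplices of $f_i^{-1}(\sigma)$ have the same type;
\item has \textit{mesh property} if, for every $i$, the largest diameter of the image in $K_i$ of a simplex of $K_j$ tends to $0$ as $j\to\infty$;
\item has \textit{bounded degree} if the number of simplices containing a vertex is bounded independently of the vertex and of $i$.
\end{itemize}
\end{df}

Preservation of types is implicit in \cite{Paw}: it holds for the systems constructed there, and is used in the following observation \cite[Remark~1.8]{Paw}. Suppose that a barycentric Markov system has distinct types property, and that all types occur in $K_0,\ldots,K_N$. Then the system is determined by $K_0\leftarrow\dots\leftarrow K_{N+1}$ together with the types. We call these data a \textit{finite description}.

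We give each complex $K$ the $\ell^1$ metric $d_K$ in barycentric coordinates. It is bounded by~$2$, and points of disjoint simplices are at distance~$2$. The \textit{simplicial metrics} on $\varprojlim K_i$ are
\[ d^M_b(z,z')=\sum_{i\ge0}b^{-i}\,d_{K_i}(z_i,z'_i),\qquad b>1. \]

\begin{df}[\cite{CP}]
Let $\Sigma$ be a finite alphabet. A subset of $\Sigma^\N$ is \textit{semi-Markovian} if, for some $m$, it consists of the words whose first block of length $m$ belongs to one given list, and all of whose blocks of length $m$ belong to another. A Hausdorff space is \textit{semi-Markovian} if it is the quotient of such a set by an equivalence relation which is a semi-Markovian subset of $(\Sigma\times\Sigma)^\N$.
\end{df}

\subsection{Regular relations}

We write $|w|$ for the length of a word and $w|_n$ for its prefix of length~$n$. A relation between finite or infinite words is \textit{regular} if it is accepted by a finite (B\"uchi) automaton which reads the words in parallel, finite words being padded. Examples are the prefix relation, equality of lengths and the lexicographic order. A function is regular if its graph is. We will use the following theorem throughout.

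\begin{thm}[B\"uchi \cite{Buc}; see \cite{BG}]\label{thm-buchi}
A relation defined from regular relations by a first-order formula is regular, and an automaton for it can be computed. The truth of first-order sentences about given regular relations is decidable.
\end{thm}

\begin{lem}\label{lem-pump}
Let $\mathcal P$ be a regular set of pairs $(u,w)$ of finite words in which $u$ is a prefix of $w$. If each $u$ occurs in finitely many pairs, then $|w|-|u|$ is bounded on $\mathcal P$.
\end{lem}

\begin{proof}
If $|w|-|u|$ exceeds the number of states, the automaton runs through a loop after the end of $u$. Repeating this loop gives infinitely many pairs with the same~$u$.
\end{proof}

\section{Automatic codings}\label{sec-codings}

In this section we define the structure from which Markov systems will be built, and describe three sources of it.

\subsection{Definition and basic properties}

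A \textit{coding} of a non-empty compact metrisable space $X$ is a continuous surjection $\pi:\Omega\to X$, where $\Omega\subseteq\Sigma^\N$ is closed. Let $\Omega_n$ be the set of prefixes of length $n$ of words in $\Omega$. For $u\in\Omega_n$, the \textit{tile} $T_u$ of \textit{level} $n$ is the image of the set of words starting with $u$. The diameters of tiles tend to $0$ with the level.

We call $u,v\in\Omega_n$ \textit{adjacent}, and write $u\approx v$, if $T_u\cap T_v\ne\emptyset$. Let $\rho$ be the resulting graph distance on $\Omega_n$, with values in $\N\cup\{\infty\}$. Passing to prefixes does not increase~$\rho$.

\begin{df}
A coding is \textit{automatic} if the relation $\approx$ is regular and there is $D$ such that each word is adjacent to at most $D$ words, itself included.
\end{df}

We have $\pi(s)=\pi(t)$ if and only if $s|_n\approx t|_n$ for all $n$. So $\approx$ is regular exactly when the relation $\pi(s)=\pi(t)$ is. By Theorem~\ref{thm-buchi}, conditions such as ``$T_{u_1}\cap\dots\cap T_{u_j}\ne\emptyset$'' or ``$\rho(u,v)\le R$'', for fixed $j$ and $R$, are then regular too.

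Fix an automatic coding and a deterministic automaton for $\approx$. Let $q(u,v)$ be its state after reading a pair of words of equal length.

\begin{lem}\label{lem-shape}
Let $u_1,\ldots,u_j\in\Omega_n$ and $u'_1,\ldots,u'_j\in\Omega_{n'}$ satisfy $q(u_\alpha,u_\beta)=q(u'_\alpha,u'_\beta)$ for all $\alpha,\beta$. Then $\pi(u_\alpha s)\mapsto\pi(u'_\alpha s)$ is a homeomorphism $\bigcup T_{u_\alpha}\to\bigcup T_{u'_\alpha}$ taking each $T_{u_\alpha z}$ onto $T_{u'_\alpha z}$.
\end{lem}

\begin{proof}
The conditions $u_\alpha s\in\Omega$ and $\pi(u_\alpha s)=\pi(u_\beta t)$ depend only on $s$, $t$ and the given states. So both unions are the same quotient of the same compact space of pairs $(\alpha,s)$.
\end{proof}

Let $\Lambda(L)\in\N\cup\{\infty\}$ be the supremum of the integers $R$ such that, for all $n$ and all $w,w'\in\Omega_{n+L}$,
\[ \rho(w,w')\le R\quad\Longrightarrow\quad w|_n\approx w'|_n. \]
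The function $\Lambda$ is non-decreasing.

\begin{lem}\label{lem-contr}
$\Lambda(L)\to\infty$ as $L\to\infty$.
\end{lem}

\begin{proof}
Fix $R$. Consider the pairs $(u,w)$, with $u$ a prefix of $w$, for which some $w'$ with $\rho(w,w')\le R$ has $w'|_{|u|}\not\approx u$. They form a regular set. Each $u$ occurs finitely often, because $T_u$ is at positive distance from the tiles of its level which it does not meet. Apply Lemma~\ref{lem-pump}.
\end{proof}

The next lemma plays the role of the $B$-type of \cite{Paw}.

\begin{lem}\label{lem-colour}
For every $R\ge1$ there is a regular function $\kappa$ from $\bigcup_n\Omega_n$ to a finite set such that $\kappa(w)\ne\kappa(w')$ whenever $0<\rho(w,w')\le R$.
\end{lem}

\begin{proof}
Choose $L$ with $\Lambda(L)\ge RD$, and give each word shorter than $L$ its own colour. For $w\in\Omega_{n+L}$ and $0\le j\le D$, put
\[ N_j(w)=\{w'|_n : \rho(w,w')\le jR\}. \]
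These sets increase with $j$ and have between $1$ and $D$ elements. Take the least $j$ with $N_j(w)=N_{j+1}(w)$. Let $\kappa(w)$ consist of $j$, the lexicographic position of $w|_n$ in $N_j(w)$, and the last $L$ letters of $w$. This is a first-order definition.

Suppose that $\rho(w,w')\le R$ and $\kappa(w)=\kappa(w')$. Then $N_j(w')\subseteq N_{j+1}(w)=N_j(w)$, and symmetrically. So the two sets are equal, whence $w|_n=w'|_n$ and $w=w'$.
\end{proof}

For $x\ne y$ in $X$, let $\nu(x,y)$ be the largest $n$ such that $x\in T_u$ and $y\in T_v$ for some adjacent $u,v\in\Omega_n$. Put $\nu(x,x)=\infty$. A metric $d$ on $X$ is \textit{visual with parameter $a$} if $d\asymp a^{-\nu}$.

\subsection{Gromov boundaries}

\begin{prop}\label{prop-group}
The boundary of an infinite hyperbolic group has an automatic coding with $\nu(x,y)=(x|y)+O(1)$. The automaton and a bound $D$ can be computed from a finite presentation.
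\end{prop}

\begin{proof}
The ShortLex normal forms form a prefix-closed regular language of geodesic words. An automaton for it, and the constant $H$ of Section~\ref{sec-hyp}, can be computed \cite{ECH,Pap}. Let $\Omega$ consist of the infinite words all of whose prefixes are normal forms, and let $\pi$ send such a ray to its limit. This map is continuous. It is onto, since the normal forms of the points of any ray subconverge to a word in $\Omega$ with the same limit.

The relation $\pi(s)=\pi(t)$ is recognised by keeping track of the element $(s|_n)^{-1}\,t|_n$ in the ball of radius $H$. The size of this ball serves as $D$.

If $u\approx v$, these paths are $H$-close at all times. Hence $(x|y)\ge\nu(x,y)-O(1)$. For the reverse inequality, consider the pairs $((u,v),(w,w'))$ in which $u,v\in\Omega_n$ are not adjacent, and $w,w'\in\Omega_{n'}$ are extensions of them which are $H$-close at all times. By K\"onig's lemma, each $(u,v)$ occurs finitely often. Lemma~\ref{lem-pump}, over the alphabet $\Sigma\times\Sigma$, bounds $n'-n$. This gives $\nu(x,y)\ge(x|y)-O(1)$.
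\end{proof}

\subsection{Semi-Markovian spaces}

\begin{prop}\label{prop-semi}
$X$ is semi-Markovian if and only if it has an automatic coding.
\end{prop}

\begin{proof}
Let $X=\Omega/E$, with $E$ defined by blocks of length $m$. Then $E$ is regular, and it remains to arrange the bound $D$. We use a splicing rule. Suppose that $(us,vt)$ and $(u's',v't')$ lie in $E$, where $u,v,u',v'$ have the same length $n\ge m$, and that the pairs $(u,v)$ and $(u',v')$ end with the same $m$ letters. Then $(us',vt')\in E$.

Call $u\in\Omega_n$, $n\ge m$, \textit{redundant} if it is adjacent to a lexicographically smaller word $v$ with the same last $m$ letters. In that case, splicing with $(us,us)$ gives $(us,vs)\in E$ for every $us\in\Omega$. So the least word in each class of $E$ has no redundant prefix. The words without redundant prefixes therefore form a closed regular set $\Omega'$ which maps onto $X$.

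Suppose that $v,v'\in\Omega'_n$ are both adjacent to $u$ and have the same last $m$ letters. Take $(us,vt)\in E$. Splicing gives $(us,v't)\in E$, so $v\approx v'$. As neither word is redundant, $v=v'$. Hence $\Omega'\to X$ is automatic with $D=|\Sigma|^m$.

Conversely, take an automatic coding, and $\kappa$ from Lemma~\ref{lem-colour} with $R=2$. Choose a deterministic automaton whose state after reading $u$ determines whether $u\in\Omega_{|u|}$, the colour $\kappa(u)$, and the set
\[ \{(\kappa(v),q(u,v)) : v\approx u\}. \]
Let $\mu(u)$ consist of this state and the last letter of $u$. The map $s\mapsto(\mu(s|_n))_{n\ge0}$ embeds $\Omega$ as a set defined by the first letter and the blocks of length two.

The neighbours of $u$ have distinct colours. So, for $u\approx v$, the state $q(u,v)$ is determined by $\mu(u)$ and $\mu(v)$. Whether two one-letter extensions of $u$ and $v$ are adjacent is then determined by the four values of $\mu$. By induction on the length, the image of the relation $\pi(s)=\pi(t)$ is also defined by the first letter and the blocks of length two.
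\end{proof}

\begin{rem}\label{rem-examples}
The phase space of a finitely presented dynamical system~\cite{Fri}, such as a basic set of an Axiom~A diffeomorphism, is the quotient of a two-sided shift of finite type by a relation of finite type. Replacing $(s_n)_{n\in\Z}$ by $(s_n,s_{-n})_{n\ge0}$ shows that it is semi-Markovian.

The standard coding of the limit space of a contracting self-similar group is automatic, since adjacency is given by the action of the finite nucleus (see \cite[Section~2.2]{Nek1}). These limit spaces include the Julia sets of post-critically finite rational maps.
\end{rem}

\subsection{Limits of Markov systems}

\begin{prop}\label{prop-back}
The limit of a Markov system of bounded degree with distinct types and mesh properties has an automatic coding, if it is non-empty.
\end{prop}

\begin{proof}
After discarding $K_0$, we may assume that the faces of every simplex have distinct types. Consider the sequences of simplices $\sigma_j$ of $K_j$ in which $\sigma_j$ is the carrier of $f_j(\sigma_{j+1})$. Such a sequence is determined by the word formed by $\sigma_0$ and the types of $\sigma_1,\sigma_2,\ldots$ Let $\Omega$ be the set of these words; it is closed and regular.

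By mesh property, $\varprojlim\sigma_j$ is one point, depending continuously on the word. Every point of the limit arises from the carriers of its coordinates. So we have a coding. By compactness, two sequences give the same point if and only if $\tau_j=\sigma_j\cap\sigma'_j$ is non-empty for all $j$.

An automaton can keep track of the types of $\sigma_j$, $\sigma'_j$ and $\tau_j$. Indeed, these three types and the next two letters determine the types of those vertices of $\sigma_{j+1}$, and of $\sigma'_{j+1}$, which lie over $\tau_j$. Vertices over $\tau_j$ have distinct types, so $\tau_{j+1}$ is spanned by the vertices whose types occur in both lists. This determines its type.

Finally, a word of length $j+1$ is determined by $\sigma_j$, and adjacent words give intersecting simplices. Bounded degree thus yields the bound $D$.
\end{proof}

\begin{rem}\label{rem-diamond}
Bounded degree is needed here. The diamond curve \cite{BN} is the limit of the graphs obtained from an edge by repeatedly replacing every edge with two parallel paths of length two. Use four vertex colours, and give the two new midpoints the colours missing from the old edge. The system is then Markov and barycentric, with distinct types and mesh properties. Its limit is locally connected. For every $J$, an endpoint $x$ of the initial edge has a neighbourhood $O$ containing $J$ arcs which start at $x$ and otherwise lie in different components of $O\setminus\{x\}$.

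Suppose that this space has an automatic coding. By local connectedness and Lemma~\ref{lem-shape}, there is $L$ such that every tile $T_{vz}$ with $|z|=L$ lies in one component of $\bigcup_{v'\approx v}T_{v'}$. Let $x\in T_u$, with $u$ so long that all tiles within distance $4$ of $u$ lie in $O$ and each arc meets a tile $T_v$ with $\rho(u,v)=3$. For such $v$, the union above lies in $O\setminus\{x\}$, so no two arcs meet the same $T_{vz}$. Hence $J\le D^3|\Sigma|^L$ for every $J$, which is absurd.
\end{rem}

\section{Covers with limited dimension}\label{sec-dim}

From now until the end of Section~\ref{sec-metric}, we fix an automatic coding of $X$. The goal of this section is to regroup the tiles, in a regular way, into covers whose nerves have dimension at most $\dim X$.

\begin{df}
A \textit{labelling} of depth $r\ge0$ is a family of maps $c_n:\Omega_{n+r}\to\Omega_n$, forming together a regular function, such that $\rho(w|_n,c_n(w))\le C$ for some constant $C$. For longer words we put $c_n(w)=c_n(w|_{n+r})$. For $u\in\Omega_n$ and $\sigma\subseteq\Omega_n$, let
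\[ F_u=\bigcup_{c_n(w)=u}T_w,\qquad F_\sigma=\bigcap_{u\in\sigma}F_u. \]
Let $Z_n$ be the complex whose simplices are the non-empty $\sigma\subseteq\Omega_n$ with $F_\sigma\ne\emptyset$. The \textit{dimension} of the labelling is $\sup_n\dim Z_n$.
\end{df}

Two vertices of a simplex of $Z_n$ are at $\rho$-distance at most $2C+1$. The identity labelling, of depth $0$, has dimension at most $D-1$.

\begin{lem}\label{lem-leb}
For every labelling there is $\ell\ge r$ such that, for all $n$ and $w\in\Omega_{n+\ell}$, the set $\{c_n(w'):\rho(w,w')\le2\}$ is a simplex of $Z_n$.
\end{lem}

\begin{proof}
Fix $n$. By compactness, the sets $F_u$, $u\in\Omega_n$, which meet a given set of sufficiently small diameter have a common point. So the condition holds for all sufficiently long $w$. The pairs $(w|_n,w)$ for which it fails form a regular set, and Lemma~\ref{lem-pump} applies.
\end{proof}

Recall from \cite[Sections~1.6--1.7]{Eng} that a compact metric space has dimension at most $k$ if and only if it has finite closed covers of arbitrarily small mesh in which no point lies in more than $k+1$ sets. In that case every finite open cover has a closed shrinking with the latter property.

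\begin{prop}\label{prop-dim}
A labelling of dimension at most $k$ exists if and only if $\dim X\le k$.
\end{prop}

\begin{proof}
The covers $\{F_u\}_{u\in\Omega_n}$ have mesh tending to $0$, which proves necessity. For sufficiency, let $\dim X\le k$ and take a labelling of dimension $k'>k$. It is enough to construct one of dimension at most $k'-1$. Let $\ell$ be as in Lemma~\ref{lem-leb}.

\textbf{1.} For a $k'$-simplex $\sigma$ of $Z_n$, put
\[ I_\sigma=\{w\in\Omega_{n+\ell}:T_w\cap F_\sigma\ne\emptyset\},\qquad J_\sigma=\{w\in\Omega_{n+\ell}:c_n(w)\in\sigma\}. \]
If $w\in I_\sigma$, the labels of the words within distance $2$ of $w$ form a simplex containing $\sigma$, hence equal to $\sigma$. So all neighbours of $w$ lie in $J_\sigma$, and none of them lies in $I_{\sigma'}$ for another $k'$-simplex $\sigma'$.

\textbf{2.} We relabel the extensions of the words in $I_\sigma$. Let $Y=\bigcup_{w\in J_\sigma}T_w$. For $u\in\sigma$, let $A_u$ be the union of the tiles $T_w$ with $w\in J_\sigma\setminus I_\sigma$ and $c_n(w)=u$. Then $\bigcap_{u\in\sigma}A_u=\emptyset$, so the sets $Y\setminus A_u$ form an open cover of $Y$.

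This cover has $k'+1\ge k+2$ members, and $\dim Y\le k$. It therefore has a closed shrinking $\{B_u\}$ with empty intersection. The sets $O_u=Y\setminus B_u$ are open in $Y$ and satisfy
\[ A_u\subseteq O_u,\qquad \bigcup_{u\in\sigma}O_u=Y,\qquad\bigcap_{u\in\sigma}O_u=\emptyset. \]
For large $r'$, each tile $T_{wz}$ with $w\in I_\sigma$ and $|z|=r'$ lies in some $O_u$. Give $wz$ such a label $u$, and keep the labels of the extensions of $J_\sigma\setminus I_\sigma$. Now no point of $Y$ lies in tiles carrying all the labels of $\sigma$.

\textbf{3.} These choices can be made uniformly. The size of $J_\sigma$ is bounded. List it lexicographically, and record the states $q(w,w')$ of all pairs of its members, which members lie in $I_\sigma$, and the position in $\sigma$ of the label of each. There are finitely many possible records. By Lemma~\ref{lem-shape}, a relabelling which works for one simplex works for all simplices with the same record.

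Choose one relabelling for each record, with a common $r'$, and apply them to all $k'$-simplices at once. The result has a first-order definition, so it is regular. Each label has moved by at most $2C+1$. We thus have a labelling of depth $\ell+r'$.

\textbf{4.} Suppose that $x\in T_w$ for some $w\in I_\sigma$. By step~1, the new labels at $x$ belong to $\sigma$ and are not affected by other simplices. By step~2, there are at most $k'$ of them. Any other point keeps its labels and lies in no $F_\sigma$ with $\dim\sigma=k'$. So it also has at most $k'$ labels.
\end{proof}

\section{Inverse limit construction}\label{sec-limit}

Fix a labelling of dimension at most $k$, with constants $C$ and $\ell$, and put $\Delta=2C+1$. We will connect the complexes $Z_n$ by contracting maps, and then split each of these maps into barycentric steps.

\subsection{The bonding maps}

Order the vertices of $Z_n$ lexicographically. Give a point $\sum\lambda_iv_i$ of a simplex $v_0<\dots<v_j$ the coordinates $x_i=\lambda_i+\dots+\lambda_j$, $1\le i\le j$. The hyperplanes $x_i\in2^{-t}\Z$ and $x_i-x_{i'}\in2^{-t}\Z$ define Freudenthal's \textit{edgewise subdivision} $\sd^tZ_n$ (see \cite{EG}). In the coordinates $2^tx_i$, its $j$-simplices have vertices $p$, $p+e_{i_1}$, $p+e_{i_1}+e_{i_2},\ldots,$ $p+e_1+\dots+e_j$, with $p\in\Z^j$. This description gives the following properties, in which distances are measured by $d_{Z_n}$:
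\begin{itemize}
\item[(S1)] $\sd^0Z_n=Z_n$, and $\sd^{t+1}Z_n$ is a subdivision of $\sd^tZ_n$ whose vertices are the vertices and the midpoints of edges of $\sd^tZ_n$;
\item[(S2)] the simplices of $\sd^tZ_n$ have diameter at most $(k+1)2^{-t}$;
\item[(S3)] each barycentric coordinate of $\sd^tZ_n$ is $2^t$-Lipschitz on each simplex of $Z_n$.
\end{itemize}

Using Lemma~\ref{lem-contr}, choose integers $m\ge1$ and $L>\ell$ such that
\begin{equation}\label{eq-param}
\eta:=(k+1)2^{-m-1}<1,\qquad \Lambda(L-\ell)\ge2R+1,\quad\text{where } R:=2^{m+2}(k+1)^2\Delta.
\end{equation}
In the rest of this section, $n$ is a multiple of $L$. For $u\in\Omega_n$ and $w\in\Omega_{n+L}$, let $\rho_u(w)$ be the distance from $w$ to the set $\{w'\in\Omega_{n+L}:c_n(w')=u\}$. Put
\[ S(w)=\{u\in\Omega_n:\rho_u(w)\le2R+1\}. \]
If $\rho(w,w')\le2R+1$, then $w|_{n+\ell}\approx w'|_{n+\ell}$ by \eqref{eq-param}. With Lemma~\ref{lem-leb}, this shows that
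\begin{equation}\label{eq-S}
S(w)\text{ is a simplex of }Z_n,\quad\text{and}\quad\rho(u,w|_n)\le C+1\ \text{ for }u\in S(w).
\end{equation}

Let $\Psi(w)$ be the point of $S(w)$ whose barycentric coordinates are proportional to the weights $\max(R-\rho_u(w),0)$. For a vertex $w$ of $Z_{n+L}$, let $g(w)$ be the vertex of $\sd^mZ_n$ at which $\Psi(w)$ has the largest barycentric coordinate. Ties are broken lexicographically.

Write $g(w)=\sum_ug_u(w)\,u$. The coefficients are multiples of $2^{-m}$, and are computed from boundedly many integer weights in $[0,R]$. So $g_u(w)$ is a regular function of $(u,w)$. Since $g(w)$ lies in the carrier of $\Psi(w)$, the inequality $g_u(w)>0$ implies $\rho_u(w)<R$.

\begin{lem}\label{lem-g}
The map $g$ extends to a simplicial map $Z_{n+L}\to\sd^mZ_n$. As a map to $Z_n$, it is $\eta$-Lipschitz on every simplex.
\end{lem}

\begin{proof}
Let $w,w'$ be vertices of a simplex, so that $\rho(w,w')\le\Delta$. Both $\Psi(w)$ and $\Psi(w')$ lie in $S(w)$. Each of the at most $k+1$ weights changes by at most $\Delta$, and the weights sum to at least $R$. Hence
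\[ d_{Z_n}(\Psi(w),\Psi(w'))\le\frac{2(k+1)\Delta}{R}=\frac{2^{-m-1}}{k+1}. \]
The coordinate of $\Psi(w')$ at $g(w')$ is at least $1/(k+1)$. By (S3), the coordinate of $\Psi(w)$ at $g(w')$ is positive. So all vertices of the simplex are sent into the carrier of $\Psi(w)$ in $\sd^mZ_n$.

By (S2), the image of a simplex has diameter at most $2\eta$. An affine map of a simplex with the $\ell^1$ metric has Lipschitz constant at most half the diameter of its image.
\end{proof}

Choose an integer $M\ge m$; its value matters only in Section~\ref{sec-metric}. Define
\[ K_{iM+t}=\sd^{\min(t,\,m-1)}Z_{iL}\qquad(i\ge0,\ 0\le t<M). \]
Let $f_{iM+t}$ be the identity of the underlying space if $t<M-1$, and $g$ if $t=M-1$. By (S1) and Lemma~\ref{lem-g}, these maps send simplices affinely into simplices, and vertices to barycentres. The system has dimension at most $k$ and bounded degree. It has mesh property because $\eta<1$.

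\subsection{Identification of the limit}

For $u\in\Omega_n$ and $x\in X$, put
\[ U_u=\bigcup\{T_w:w\in\Omega_{n+L},\ \rho_u(w)\le2R\},\qquad Z_n(x)=\{u\in\Omega_n:x\in U_u\}. \]
By \eqref{eq-S}, the set $Z_n(x)$ is a simplex of $Z_n$, and
\begin{equation}\label{eq-U}
F_u\subseteq U_u\subseteq\bigcup\{T_v:\rho(u,v)\le C+1\}.
\end{equation}
Apply \eqref{eq-U} to a vertex $w$ of $Z_{n+L}$. Since $R+C+1\le2R$, we obtain
\begin{equation}\label{eq-nest}
g_u(w)>0\quad\Longrightarrow\quad U_w\subseteq U_u.
\end{equation}

\begin{prop}\label{prop-limit}
There is a homeomorphism $X\to\varprojlim K_j$ under which the coordinate of $x$ in $Z_n$ lies in $Z_n(x)$, for every $n$.
\end{prop}

\begin{proof}
We may replace the limit by $\varprojlim(Z_n,g)$. Let $z=(z_n)$ be a point of it, let $\sigma_n$ be the carrier of $z_n$, and put $V_n=\bigcap_{u\in\sigma_n}U_u$. This compact set contains $F_{\sigma_n}\ne\emptyset$.

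Each $u\in\sigma_n$ has $g_u(w)>0$ for some $w\in\sigma_{n+L}$. So $V_{n+L}\subseteq V_n$ by \eqref{eq-nest}. By \eqref{eq-U}, the sets $V_n$ intersect in a single point $\Phi(z)$. The map $\Phi$ is continuous, since it sends all points whose coordinate in $Z_n$ lies in the open star of $u$ into $U_u$.

We have $\Phi(z)=x$ if and only if $z_n\in Z_n(x)$ for all $n$. By \eqref{eq-nest}, $g$ maps $Z_{n+L}(x)$ into $Z_n(x)$. So $\Phi^{-1}(x)$ is an inverse limit of non-empty simplices under $\eta$-Lipschitz maps, and consists of one point. Thus $\Phi$ is a continuous bijection of compact Hausdorff spaces.
\end{proof}

\subsection{Markov property}

Put $C^*=4C+3$.

\begin{lem}\label{lem-local}
Let $u_0$ be a vertex of a simplex $\tau$ of $Z_n$. If a vertex $w$ of $Z_{n+pL}$, $p\ge0$, is mapped into $\tau$, then $\rho(w|_n,u_0)\le C^*$.
\end{lem}

\begin{proof}
Iterating \eqref{eq-nest} gives $U_w\subseteq U_u$ for some $u\in\tau$. A point of $F_w$ lies in a tile within distance $C$ of $w$, and in a tile within distance $C+1$ of $u$. So $\rho(w|_n,u)\le2C+2$, while $\rho(u,u_0)\le2C+1$.
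\end{proof}

Take $\kappa$ from Lemma~\ref{lem-colour} for the distance $2C^*$. For $w\in\Omega_{n+L}$, let $\kappa'(w)$ consist of $\kappa(w|_n)$ and the last $L$ letters of $w$. The empty word gets its own colour. Then $\kappa'$ is injective on every simplex of $Z_n$. By Lemma~\ref{lem-local}, it is also injective on the vertices of $Z_{n+L}$ lying over a given simplex of $Z_n$.

The \textit{mark} of a vertex $\sum\lambda_uu$ of $K_j$ is the pair formed by $j\bmod M$ and the formal combination $\sum\lambda_u\kappa'(u)$. For every simplex $\sigma$ of $K_j$, the vertices of $\sigma$ have distinct marks, and so do the vertices of $f_j^{-1}(\sigma)$.

\begin{df}
The \textit{type} of a simplex is the class of the system over it, up to isomorphisms which preserve marks.
\end{df}

Such isomorphisms preserve types, because they restrict to the systems over all simplices involved. The type of a simplex determines the marks of its vertices, so distinct types property holds. It remains to count the types.

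\begin{prop}\label{prop-types}
The number of types is finite, and a bound $N$ for it can be computed.
\end{prop}

\begin{proof}
Fix a deterministic automaton $\mathcal A$, reading $(k+2)$-tuples of words, whose final state determines the following regular data:
\begin{itemize}
\item whether the first $k+1$ words, with repetitions allowed, span a simplex of some $Z_n$;
\item the lexicographic order of the words, and their colours $\kappa'$;
\item the coefficient $g_u(w)$, where $u$ and $w$ are the first two words.
\end{itemize}

Let $\sigma$ be a simplex of $K_j$, where $K_j$ subdivides $Z_n$, and let $\tau$ be its carrier in $Z_n$. List as $v_1<\dots<v_s$ the words within distance $C^*$ of the least vertex of $\tau$. The \textit{signature} of $\sigma$ consists of $j\bmod M$, the number $s$, the coordinates of the vertices of $\sigma$ with respect to $v_1,\ldots,v_s$, and the states of $\mathcal A$ after reading all tuples from this list. The number of signatures has a computable bound.

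Let $\sigma'$ have the same signature, with carrier $\tau'$ and list $v'_1<\dots<v'_s$. The correspondence $v_\alpha z\mapsto v'_\alpha z$ preserves all the data above. By Lemma~\ref{lem-local}, it is defined on all vertices lying over $\tau$, and its inverse on all vertices lying over $\tau'$. By induction on the level, it is an isomorphism between the parts of $(Z_n,g)$ over $\tau$ and over $\tau'$.

This isomorphism preserves order and colours. It therefore passes to the edgewise subdivisions and preserves marks. It takes $\sigma$ to $\sigma'$, so these simplices have the same type.
\end{proof}

\subsection{Conclusion: proofs of Theorems~\ref{thm-main} and~\ref{thm-alg}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume (a). Proposition~\ref{prop-semi} gives an automatic coding. By Proposition~\ref{prop-dim}, $\dim X$ is finite and there is a labelling of dimension at most $k=\dim X$. The system built above then satisfies (c). Clearly (c) implies (b). Finally, (b) implies (a) by Propositions~\ref{prop-back} and~\ref{prop-semi}.
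\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Compute the coding of Proposition~\ref{prop-group}. The identity labelling shows that $D-1\ge\dim\partial G$.

Given $k$, enumerate the triples consisting of an automaton and integers $r,C$. By Theorem~\ref{thm-buchi}, we can test whether a triple defines a labelling of dimension at most $k$. By Proposition~\ref{prop-dim}, the search succeeds exactly when $\dim\partial G\le k$. The conditions on $\ell$, $m$, $L$ and $\kappa$ are decidable as well. So we can compute any finite part of the marked system, and the bound $N$.

It remains to compute the types. Write $\sigma\equiv_t\sigma'$ if the marked systems over $\sigma$ and $\sigma'$ are isomorphic when truncated after $t$ steps. Such an isomorphism is unique, because marks are distinct. Isomorphisms over different simplices therefore agree over common faces. Hence $\sigma\equiv_{t+1}\sigma'$ if and only if $\sigma\equiv_1\sigma'$ and corresponding simplices of the two preimages are $\equiv_t$-equivalent.

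It follows that once $\equiv_t$ and $\equiv_{t+1}$ coincide, so do all later relations. As there are at most $N$ types, the decidable relation $\equiv_N$ is equality of types. Similarly, if one level brings no new type, no later level does. So all types occur in $K_0,\ldots,K_N$, and we obtain a finite description.
\end{proof}

\section{A metric description}\label{sec-metric}

We show that the growth of $\Lambda$ governs both the visual and the simplicial metrics. In this section, $c,c',\ldots$ denote positive constants which do not depend on the points or levels considered.

\subsection{Simplicial metrics of the constructed system}

\begin{prop}\label{prop-bilip}
For the system of Section~\ref{sec-limit}, let $a>1$ satisfy $\eta a^L<1$, and put $b=a^{L/M}$. Then $d^M_b$ is visual with parameter~$a$.
\end{prop}

\begin{proof}
Let $x\ne y$ and $i=\lfloor\nu(x,y)/L\rfloor$. Write $d_j$ for the distance between the coordinates of $x$ and $y$ in $K_j$. We must show that $\sum_jb^{-j}d_j\asymp a^{-iL}$.

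Suppose that $Z_{(i+2)L}(x)$ and $Z_{(i+2)L}(y)$ share a vertex. By \eqref{eq-U}, $x$ and $y$ lie in tiles of level $(i+2)L$ at distance at most $2C+2\le\Lambda(L)$. Then $\nu(x,y)\ge(i+1)L$, a contradiction. So $d_{(i+2)M}=2$, which gives the lower bound.

For the upper bound, the terms with $j\ge iM$ contribute at most $ca^{-iL}$. If $i\ge1$, take adjacent $w,w'\in\Omega_{iL}$ with $x\in T_w$ and $y\in T_{w'}$. The word $u=c_{(i-1)L}(w)$ is a vertex of both $Z_{(i-1)L}(x)$ and $Z_{(i-1)L}(y)$. So the coordinates of $x$ and $y$ in $Z_{(i-1)L}$ are joined through $u$ by two segments, each inside a simplex.

Applying Lemma~\ref{lem-g} to these segments, and then (S3), we get
\[ d_j\le c\,\eta^{\,i-p}\qquad\text{for } pM\le j<(p+1)M,\ \ p<i. \]
These terms contribute at most $c'a^{-iL}\sum_{p<i}(\eta a^L)^{i-p}\le c''a^{-iL}$.
\end{proof}

\subsection{The exact range of parameters}

Choose $p_0$ with $\Lambda(p_0)\ge3$. For $u,v\in\Omega_n$ we have
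\begin{equation}\label{eq-nu}
x\in T_u,\quad y\in T_v,\quad\nu(x,y)\ge n+p_0\qquad\Longrightarrow\qquad u\approx v.
\end{equation}
Indeed, extensions of $u$ and $v$ to level $n+p_0$ whose tiles contain $x$ and $y$ are at distance at most~$3$.

\begin{thm}\label{thm-range}
For an automatic coding of $X$ and $a_1>1$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has a visual metric with parameter greater than $a_1$;
\item[(ii)] $\Lambda(L)/a_1^L\to\infty$;
\item[(iii)] $X$ is the limit of an inverse system of finite complexes such that, for some $\theta>0$ and all $a\in(1,a_1]$, the metric $d^M_{a^\theta}$ is visual with parameter $a$.
\end{itemize}
In this case the system can be chosen as in Theorem~\ref{thm-main}(c), with $\theta=1$ if $a_1<2$.
\end{thm}

\begin{proof}
\textbf{(i)$\Rightarrow$(ii).} Let $d$ be visual with parameter $a_0>a_1$. Let $w,w'\in\Omega_{n+L}$, $x\in T_w$ and $y\in T_{w'}$, with $\rho(w,w')\le J$ and $J\ge1$. Choosing a point in each tile of a chain gives $d(x,y)\le cJa_0^{-n-L}$. If $J\le c'a_0^L$ with $c'$ small, this forces $\nu(x,y)\ge n+p_0$. Then $w|_n\approx w'|_n$ by \eqref{eq-nu}. Hence $\Lambda(L)\ge\lfloor c'a_0^L\rfloor$.

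\textbf{(ii)$\Rightarrow$(i), (iii).} Fix a labelling of dimension at most $k=\dim X$. Given $L$, let $m$ be the least integer with $2^m\ge(k+1)a_1^L$. Then $\eta a_1^L\le\frac12$ and $R\le ca_1^L$, with $c$ independent of $L$. By (ii), the conditions \eqref{eq-param} hold for large $L$.

Proposition~\ref{prop-bilip} now applies, with $\theta=L/M$, whenever $1<a<2^{1/L}a_1$. This gives both (i) and (iii). If $a_1<2$, then $m\le L$ for large $L$, and we may take $M=L$.

\textbf{(iii)$\Rightarrow$(ii).} Put $b=a_1^\theta$ and $d=d^M_b$, and fix $b'\in(1,b)$. Let $d_j(x,y)$ be the distance of the coordinates in $K_j$. Suppose that $b^{-p}\le d(x,y)\le2b^{-p}$ for an integer $p$. Then $\nu(x,y)=\theta p+O(1)$, so
\[ \sum_j(b')^{-j}d_j(x,y)\ge c\,(b')^{-p}. \]
On the other hand, $d_j(x,y)\le2\min(1,b^{j-p})$. So, for a sufficiently large constant $h$, the terms with $|j-p|>h$ contribute at most half of this lower bound. It follows that
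\begin{equation}\label{eq-window}
\sum_{|j-p|\le h}b^{-j}d_j(x,y)\ge c'b^{-p}.
\end{equation}

Now let $\Lambda(L)<\infty$. For some $n$, there is a chain of adjacent words in $\Omega_{n+L}$, with $J\le\Lambda(L)+1$ steps, whose ends have non-adjacent prefixes of length $n$. Choose points $x_0,\ldots,x_J$ in its tiles. Using \eqref{eq-nu}, we have
\[ d(x_i,x_{i+1})\le\varepsilon:=c_1a_1^{-n-L},\qquad d(x_0,x_J)\ge\varepsilon':=c_2a_1^{-n}. \]

Let $p$ satisfy $\varepsilon\le b^{-p}\le\varepsilon'/3$. Cut the chain into consecutive pieces whose ends are at distance between $b^{-p}$ and $2b^{-p}$, leaving a remainder whose ends are closer than $b^{-p}$. There are at least $\varepsilon'b^p/3$ pieces. By \eqref{eq-window} and the triangle inequality for each $d_j$,
\[ \sum_{i<J}\ \sum_{|j-p|\le h}b^{-j}d_j(x_i,x_{i+1})\ge c'\varepsilon'/3. \]
There are $L/\theta+O(1)$ such integers $p$. Summing over every $(2h+1)$-th of them gives
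\[ J\varepsilon\ge\sum_{i<J}d(x_i,x_{i+1})\ge(c_3L-c_4)\,\varepsilon'. \]
Hence $\Lambda(L)/a_1^L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-metric}]
For the coding of Proposition~\ref{prop-group}, the two meanings of ``visual'' agree. Apply Theorem~\ref{thm-range}.
\end{proof}

\section{Undecidability of the dimension}\label{sec-undec}

To a word $w$ in the generators of a group $Q$ with unsolvable word problem, we will assign a hyperbolic group $\Gamma$ whose boundary is one-dimensional exactly when $w=1$ in $Q$. The proof of Theorem~\ref{thm-undec} is assembled in Section~\ref{sec-undec-end}.

\subsection{The construction}

Fix a finitely presented group $Q$ with unsolvable word problem, with $p$ generators and $q$ relators. The Rips construction~\cite{Rips} gives a $C'(1/6)$ presentation without proper powers, with two more generators $\alpha,\beta$ and $4p+q$ relators. In the resulting group $G$, the subgroup $N=\langle\alpha,\beta\rangle$ is normal and $G/N=Q$.

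The presentation complex $B$ of $G$ is aspherical, and $G$ is torsion-free and hyperbolic. Since $\chi(G)=3p+q-1>0$, we have $\cd G=2$. The group $G$ has solvable word problem, so $N\ne1$. Being an infinite normal subgroup of a non-elementary hyperbolic group, $N$ is not virtually cyclic.

Let $P$ be the presentation complex of
\[ \big\langle\,\xi_1,\xi_2,\xi_3,y_1,y_2,y_3\ \big|\ [\xi_1,y_1]\,[\xi_2,y_2]\,\xi_3y_3\xi_3^{-1}y_3^{-2}\,\big\rangle, \]
where $[\xi,y]=\xi y\xi^{-1}y^{-1}$. It is a surface of genus two with two boundary circles, both glued to the circle $y_3$, by coverings of degrees one and two.

Every finite $2$-complex has a \textit{flag-no-square} subdivision, that is, a flag one in which each $4$-cycle has a diagonal \cite{Dra2,PS}. Fix such a triangulation of $P$, subdividing one in which the circle $y_3$ is a full subcomplex. Then the link of each vertex is a circle, or a theta graph whose two branch points are not adjacent.

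Given a word $w$ in the generators of $Q$, we read it in $G$ as well. Define $h:P\to B$ by
\[ \xi_1\mapsto\alpha,\qquad\xi_2\mapsto\beta,\qquad\xi_3\mapsto w,\qquad y_1,y_2,y_3\mapsto1. \]
The relator becomes freely trivial, so $h$ can be taken with image in the $1$-skeleton of $B$. Let $Y\supseteq P$ be the mapping cylinder of $h$, with a cell structure extending the barycentric subdivision of $P$. It is a finite aspherical $3$-complex with fundamental group $G$.

Let $\widetilde P$ be the preimage of $P$ in the universal cover $\widetilde Y$. It may be disconnected. It is again flag-no-square, since its cycles of length $3$ and $4$ project to cycles of the same length, whose fillings lift.

Let $S$ be the vertex set of $\widetilde P$. Let $W$ be the right-angled Coxeter group generated by $S$, in which adjacent vertices commute. The group $G$ acts freely on $S$, and we put
\[ \Gamma=W\rtimes G. \]
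A finite presentation of $\Gamma$ can be computed from $w$. Add to $G$ an involution $s_v$ for each vertex $v$ of $P$, and a relation $[s_v,\gamma s_{v'}\gamma^{-1}]=1$ for each edge $vv'$. Here $\gamma$ is the image under $h$ of the loop determined by the edge and a fixed maximal tree.

\subsection{Hyperbolicity}

\begin{lem}\label{lem-hyp}
The group $\Gamma$ is hyperbolic.
\end{lem}

\begin{proof}
The group $\Gamma$ acts on the Cayley graph $\mathcal C$ of $(W,S)$. The action is transitive on vertices, with stabiliser $G$. It has finitely many orbits of edges, and finite edge stabilisers. We will show that $\mathcal C$ is hyperbolic and \textit{fine}, meaning that each edge lies in finitely many circuits of a given length. Then $\Gamma$ is hyperbolic relative to $G$ \cite[Definition~2]{Bow} (see \cite{Hru} for the equivalence of definitions). As $G$ is hyperbolic, so is $\Gamma$ \cite[Corollary~2.41]{Osi}.

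The labels of a circuit span a connected subgraph of $\widetilde P$. Otherwise they would split into two sets generating a free product, and a circuit in the Cayley graph of a free product uses only one factor. Since $\widetilde P$ is locally finite, $\mathcal C$ is fine.

The graph $\mathcal C$ is the $1$-skeleton of a CAT(0) cube complex, in which crossing hyperplanes have adjacent labels \cite{Dav}. Let $x$ and $y$ lie on two geodesics from $o$ to $o'$, at the same distance from $o$. Let $z$ be the median of $o,x,y$, so that $d(z,x)=d(z,y)$.

A hyperplane separating $z$ from $x$ separates $\{x,o'\}$ from $\{o,y\}$. A hyperplane separating $z$ from $y$ separates $\{y,o'\}$ from $\{o,x\}$. Any two such hyperplanes cross.

If $d(z,x)\ge4$, a geodesic from $z$ to $x$ uses two distinct non-adjacent labels, because simplices of $\widetilde P$ have at most three vertices. The same holds for $y$. These four labels span a square without diagonals, which is impossible. So $d(x,y)\le6$.

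Consequently, each side of a geodesic triangle is within Hausdorff distance $6$ of a geodesic through the median of the three corners. Triangles are therefore uniformly thin.
\end{proof}

\subsection{The top cohomology}

\begin{lem}\label{lem-module}
$H^3_c(\widetilde Y,\widetilde P)=0$ if and only if $w=1$ in $Q$.
\end{lem}

\begin{proof}
This group equals $H^3(Y,P;\Z G)$. We have $H^3(Y;\Z G)=0$. The restriction $H^2(Y;\Z G)\to H^2(P;\Z G)$ is zero, because $h$ factors through a graph. Hence $H^3(Y,P;\Z G)\cong H^2(P;\Z G)$.

Evaluate the Fox derivatives of the relator of $P$ in $\Z G$. Those with respect to $\xi_1,\xi_2,\xi_3$ vanish. Those with respect to $y_1,y_2,y_3$ are $\alpha-1$, $\beta-1$ and $w-2$. Therefore
\[ H^2(P;\Z G)\cong\Z G\big/\big((\alpha-1)\Z G+(\beta-1)\Z G+(w-2)\Z G\big)\cong\Z Q/(w-2)\Z Q. \]
This is a direct sum of copies of $\Z\langle w\rangle/(w-2)$, one for each coset of $\langle w\rangle$ in $Q$. The latter group is $\Z/(2^n-1)$ if $w$ has finite order $n$, and $\Z[1/2]$ otherwise. It vanishes only for $n=1$.
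\end{proof}

Let $\Gamma_0$ be the kernel of the homomorphism from $\Gamma$ to the $\Z/2$-vector space on the vertices of $P$ which kills $G$ and sends each $s\in S$ to its image in $P$. It has finite index, and it contains $G$.

\begin{prop}\label{prop-cd}
The group $\Gamma_0$ is torsion-free. If $w=1$ in $Q$, then $\cd\Gamma_0=2$. Otherwise $\cd\Gamma_0=3$ and $H^3(\Gamma_0;\Z\Gamma_0)\ne0$.
\end{prop}

\begin{proof}
For $y\in\widetilde Y$, let $W_y$ be generated by those $s\in S$ whose closed star in the barycentric subdivision of $\widetilde P$ contains $y$. These vertices span a simplex, or there are none. Following Davis, put
\[ \mathcal U=(W\times\widetilde Y)/\!\sim,\qquad (v,y)\sim(v',y)\iff v^{-1}v'\in W_y. \]
This is a locally finite $3$-complex with a cocompact action of $\Gamma$. Point stabilisers are conjugates of the groups $W_y$, which meet $\Gamma_0$ trivially. So $\Gamma_0$ acts freely.

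The same construction with the cone on $\widetilde P$ in place of $\widetilde Y$ gives the Davis complex of $W$, which is contractible \cite{Dav}. The cone and $\widetilde Y$ are both contractible, hence homotopy equivalent relative to $\widetilde P$. So $\mathcal U$ is contractible.

Thus $\Gamma_0$ is torsion-free, $H^*(\Gamma_0;\Z\Gamma_0)=H^*_c(\mathcal U)$, and $\cd\Gamma_0$ is the top degree in which this cohomology is non-zero \cite[Chapter~VIII]{Bro}. Also $\cd\Gamma_0\ge\cd G=2$. By Lemma~\ref{lem-module}, it remains to show that $H^3_c(\mathcal U)$ and $H^3_c(\widetilde Y,\widetilde P)$ vanish simultaneously.

Extension by zero is a cochain map $C^*_c(\widetilde Y,\widetilde P)\to C^*_c(\mathcal U)$. Every $3$-cell of $\mathcal U$ is a $W$-translate of a cell of $\widetilde Y$ outside $\widetilde P$. So, if $H^3_c(\widetilde Y,\widetilde P)=0$, the cochain dual to each $3$-cell is a coboundary, and $H^3_c(\mathcal U)=0$.

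For the converse, we use Davis's alternation map. Let $\epsilon:W\to\{\pm1\}$ send every generator to $-1$. For $\varphi\in C^*_c(\mathcal U)$ and a cell $e$ of $\widetilde Y$, put
\[ \varphi'(e)=\sum_{v\in W}\epsilon(v)\,\varphi(ve). \]
The sum is finite, and $\varphi'$ has finite support. It vanishes on $\widetilde P$, since every cell of $\widetilde P$ is fixed pointwise by a generator. The map $\varphi\mapsto\varphi'$ commutes with the coboundary and is a left inverse of extension by zero. So $H^3_c(\widetilde Y,\widetilde P)$ embeds in $H^3_c(\mathcal U)$.
\end{proof}

\subsection{Absence of splittings}

Below, finite groups count as virtually cyclic. We use standard facts on actions on trees from \cite{Ser}.

\begin{lem}\label{lem-split}
Neither $G$ nor $\Gamma$ splits over a virtually cyclic subgroup.
\end{lem}

\begin{proof}
Let one of these groups act without inversions on a tree, with virtually cyclic edge stabilisers. We must find a fixed vertex. Note that a subgroup which is not virtually cyclic fixes at most one vertex.

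\textbf{1.} Suppose that $N$ fixes no vertex. Being finitely generated, it has a unique minimal subtree, with finitely many orbits of edges. This subtree is $G$-invariant. Hence the image in $Q$ of some edge stabiliser has finite index. Then $Q$ is virtually cyclic and has solvable word problem, a contradiction. So $N$ fixes a unique vertex $o$, and $G$ fixes $o$ too.

\textbf{2.} Now let $\Gamma$ act. Let $P_0$ be the component of $\widetilde P$ stabilised by $h_*(\pi_1P)\supseteq N$, with vertex set $S_0$. For an edge $e$ of the tree, let $S_e$ be the set of elements of $S_0$ fixing $e$.

The set $S_e$ contains at most one non-adjacent pair. Indeed, two such pairs with a common vertex generate a group which is not virtually cyclic, and otherwise they span a square without diagonals. So $S_e$ is a possibly empty simplex $\sigma$, or consists of $\sigma$ and two non-adjacent vertices joined to all of $\sigma$.

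Delete the vertices of $S_e$ from $P_0$ one at a time, starting with those of $\sigma$. When a vertex is deleted, its link has so far lost at most one vertex or two adjacent vertices. By our description of the links, what remains of the link is connected. So each deletion preserves connectedness, and $S_0\setminus S_e$ spans a connected graph.

\textbf{3.} Each $s\in S_0$ has a non-empty fixed subtree, and the subtrees of adjacent generators meet. By step~2, the subtrees of all $s\in S_0\setminus S_e$ lie on the same side of $e$. Hence no edge lies between two fixed subtrees, so any two of them meet. By Helly's property, any finitely many of them have a common vertex.

Some finite subset of $S_0$ generates a group which is not virtually cyclic. Its unique fixed vertex is then fixed by all of $S_0$. As $N$ preserves $S_0$, it fixes this vertex, which must be $o$. Finally, $G$ and $S_0$ generate $\Gamma$, so $\Gamma$ fixes $o$.
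\end{proof}

\subsection{Conclusion: the proof of Theorem~\ref{thm-undec}}\label{sec-undec-end}

We use two known results.
\begin{itemize}
\item (Bestvina and Mess \cite{BM}.) A torsion-free hyperbolic group $A$ satisfies $\dim\partial A=\cd A-1$, and $\check H^i(\partial A;\Z)\cong H^{i+1}(A;\Z A)$ for $i\ge1$.
\item (Kapovich and Kleiner \cite{KK}.) If a hyperbolic group has one-dimensional boundary and does not split over a virtually cyclic subgroup, its boundary is a circle, a Sierpi\'nski carpet or a Menger curve. If the group is also torsion-free with $\chi\ge0$, its boundary is a Menger curve.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-undec}]
Enumerate the words $w$, and let $G_n$ be the group $\Gamma_0$ built from the $n$-th word. Its presentation is computed by the Reidemeister--Schreier method. It is hyperbolic by Lemma~\ref{lem-hyp} and torsion-free by Proposition~\ref{prop-cd}, and $\partial\Gamma_0=\partial\Gamma$.

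If $w\ne1$ in $Q$, Proposition~\ref{prop-cd} gives $\dim\partial\Gamma=2$ and $\check H^2(\partial\Gamma;\Z)\ne0$.

If $w=1$ in $Q$, it gives $\dim\partial\Gamma=1$. Since $\cd G=2$ and $\chi(G)>0$, Lemma~\ref{lem-split} shows that $\partial G$ is a Menger curve. As a retract of $\Gamma$, the group $G$ is quasi-isometrically embedded, so $\partial G$ embeds in $\partial\Gamma$. Thus $\partial\Gamma$ is not planar. By Lemma~\ref{lem-split} again, it is a Menger curve.

An algorithm separating the two cases would solve the word problem in $Q$.
\end{proof}

\begin{rem}
The number $\sup_i\dim K_i$ can be read from a finite description, and it is at least the dimension of the limit. So an algorithm producing, for every hyperbolic group, a Markov system with $\dim K_i\le\dim\partial G$ would compute $\dim\partial G$. By Theorem~\ref{thm-undec}, there is none.
\end{rem}

\end{document}
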